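\documentclass[12pt,reqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\mdseries\normalsize\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cone}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\title{A short proof of quenched linear response\\
for expanding on average circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
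\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dragi\v cevi\'c,
Giulietti and Sedro on quenched linear response for smooth expanding on average
cocycles on the circle. After a rank one operator is subtracted, the transfer
operators preserve a random cone of smooth functions and lose mass at every step.
This yields both the equivariant densities and the loss of memory, with bounds
that do not depend on the perturbation parameter. Apart from calculus, we use only
Birkhoff's ergodic theorem. The conclusion is also stronger than the original one:
the remainder is quadratic, it is measured in a stronger norm, and the parameter
does not have to be discretized.
\end{abstract}

\section{Introduction}

\subsection{Linear response for random dynamical systems}
Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a
probability space $(\Omega,\mathcal F,\PP)$. Suppose that a smooth circle map
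$T_{\omega,\epsilon}$ is attached to each $\omega\in\Omega$ and each $\epsilon$ in
an interval $I\ni 0$, and compose these maps along the orbits of $\sigma$. The role
of the invariant density is then played by an \emph{equivariant} family of
probability densities $h_{\omega,\epsilon}$, meaning that $T_{\omega,\epsilon}$
pushes $h_{\omega,\epsilon}$ forward to $h_{\sigma\omega,\epsilon}$. The problem of
\emph{quenched linear response} is to differentiate
$\epsilon\mapsto h_{\omega,\epsilon}$ at $0$ for a typical fixed $\omega$, and to
identify the derivative.

The theory for a single map is surveyed in \cite{B}. For random compositions whose
correlations decay uniformly in $\omega$, quenched response was obtained in
\cite{SR,DS1,CN}. Dragi\v cevi\'c, Giulietti and Sedro \cite{DGS} dispensed with
this uniformity. They considered $C^r$ maps, $r\ge4$, that are only \emph{expanding
on average}, and their main theorem \cite[Theorem 20]{DGS} states that along any
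sequence $0\ne\epsilon_k\to0$,
\begin{equation}\label{old}
\Big\|\frac{h_{\omega,\epsilon_k}-h_{\omega,0}}{\epsilon_k}-\hat h_\omega
\Big\|_{W^{1,1}}\le D(\omega)|\epsilon_k|^{\alpha}
\quad\text{for $\PP$-a.e.\ $\omega$.}
\end{equation}
Here $\alpha>0$, the random variable $D$ is tempered, and $\hat h_\omega$ is an
explicit series.

Later work has dealt with other settings: intermittent maps \cite{DGTS}, sequential
systems \cite{GL}, and base maps that depend on $\epsilon$ \cite{DH2}. For certain
non-uniformly expanding maps over a sufficiently mixing base, Dragi\v cevi\'c and
Hafouta \cite{DH1} obtained integrable constants and avoided the discretization of
$\epsilon$. We know of no earlier proof of \eqref{old} in full generality other than
the original one.

\subsection{Contributions of the present paper}
The proof in \cite{DGS} applies the multiplicative ergodic theorem of \cite{GTQ} on
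several Sobolev spaces. It needs Lasota--Yorke inequalities and compactness to do
so, a covering property and the results of \cite{DS2} to identify the top Oseledets
space, and an induction to carry the decay from one space to the next. The
resulting constants depend on $\epsilon$, so a further argument is required to bound
the densities uniformly. Response is then reached through a separate statistical
stability theorem.

We use none of these steps. Write $\L_{\omega,\epsilon}$ for the transfer operator,
and consider the cone of functions satisfying $|f^{(j)}|\le R(\omega)^jf$ for
$0\le j\le k$. We exhibit explicit random variables $R$ and $\xi>0$, independent of
$\epsilon$, such that
\[
f\longmapsto \L_{\omega,\epsilon}f-\xi(\omega)\int f
\]
maps the cone at $\omega$ into the cone at $\sigma\omega$. This operator multiplies
integrals by $1-\xi(\omega)$, and on the cone the integral controls the $C^k$ norm.
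Its iterates therefore decay exponentially in $C^k$, and the rest of the proof
consists of summing series. The outcome (Theorem~\ref{main}) is \eqref{old} with
$\alpha=1$, in the $C^{r-3}$ norm, for all $\epsilon\in I\setminus\{0\}$ on one set
of full measure. On the way we recover the abstract result
\cite[Theorem 11]{DGS}, again with exponent $1$ (Theorem~\ref{abs}).

The ingredients have a history. Subtracting a constant from a regular density is the
coupling method of Young \cite{Y} and Zweim\"uller \cite{Z}. We borrow the one-step
form given for a uniformly expanding map by Korepanov, Kosloff and Melbourne
\cite[Section 3]{KKM}. Stenlund and Sulku \cite{SS} used coupling at random times,
and essentially our recursion for $R$, to prove loss of memory in $L^1$ for i.i.d.\
circle maps that expand on average. Cone methods for such systems go back to
\cite{KK,Bu}, and cones involving higher derivatives were used for linear response
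by Baladi and Todd \cite{BT}. Our series for the density is the regeneration formula
familiar from Markov chains \cite{N}. Finally, Section~\ref{sec:abs} is a variant of
the usual resolvent argument, as in \cite{GS,DGS,DH1}. What we add is the choice of
cone: its single parameter is the stationary solution of a scalar recursion, so that
coupling takes place at every step, for all derivatives and all $\epsilon$ at once.

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains the one lemma from ergodic theory that we need.
Section~\ref{sec:abs} derives linear response from four abstract hypotheses. In
Section~\ref{sec:circle} we state the main theorem and prove it by checking these
hypotheses.

\section{Preliminaries on tempered random variables}\label{sec:prel}
A random variable $b\colon\Omega\to(0,\infty)$ is \emph{tempered} if
$\log b(\sigma^j\omega)=o(|j|)$ as $j\to\pm\infty$, for $\PP$-a.e.\ $\omega$. The
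class $\K$ of such variables is closed under sums, products, reciprocals, maxima and
composition with $\sigma^{\pm1}$. By Birkhoff's theorem it contains every
log-integrable variable. Whenever we discard a null set, we discard its whole orbit,
so that the remaining set is $\sigma$-invariant.

We call $a\colon\Omega\to(0,\infty)$ \emph{contracting on average} if $\log a$ is
integrable and $\int\log a\,d\PP<0$. We write $a_0=1$ and
$a_n(\omega)=a(\omega)\cdots a(\sigma^{n-1}\omega)$. The following fact is standard.

\begin{lemma}\label{sum}
If $a$ is contracting on average and $b\in\K$, then
\[
S(\omega)=S[a,b](\omega):=\sum_{n\ge0}a_n(\sigma^{-n}\omega)\,b(\sigma^{-n-1}\omega)
\]
is almost surely finite, belongs to $\K$, and satisfies $S\circ\sigma=aS+b$.
\end{lemma}

\begin{proof}
Let $\gamma=-\int\log a\,d\PP$ and fix a typical $\omega$. Define $(s_j)_{j\in\Z}$
by $s_0=0$ and $s_{j+1}-s_j=\log a(\sigma^j\omega)$. Birkhoff's theorem for $\sigma$
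and $\sigma^{-1}$ gives $s_j=-\gamma j+o(|j|)$. Hence for each
$\delta\in(0,\gamma/2)$ there is $A$ such that $|s_j+\gamma j|$ and
$\log b(\sigma^{j-1}\omega)$ are at most $A+\delta|j|$ for all $j\in\Z$. Then
\[
S(\sigma^j\omega)=\sum_{n\ge0}e^{s_j-s_{j-n}}\,b(\sigma^{j-n-1}\omega)
\le e^{3A+3\delta|j|}\sum_{n\ge0}e^{-(\gamma-2\delta)n}.
\]
Since $\delta$ is arbitrarily small and $S\ge b\circ\sigma^{-1}$, we get $S\in\K$.
The recursion follows by splitting off the term $n=0$.
\end{proof}

\section{An abstract linear response result}\label{sec:abs}
Let $\B_{ss}\subset\B_s\subset\B_w$ be Banach spaces with
$\|\cdot\|_w\le\|\cdot\|_s\le\|\cdot\|_{ss}$. Let $\psi$ be a bounded functional on
$\B_w$, and put $V=\{f\in\B_{ss}:\psi(f)=0\}$. Let $E\subset\R$ contain $0$ as a
non-isolated point. For $\epsilon\in E$ and $\omega$ in an invariant set $\Omega'$ of
full measure, let $\L_{\omega,\epsilon}$ be an operator that is bounded on all three
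spaces and satisfies $\psi\circ\L_{\omega,\epsilon}=\psi$. We write
$\L^n_{\omega,\epsilon}=\L_{\sigma^{n-1}\omega,\epsilon}\cdots\L_{\omega,\epsilon}$,
and we omit the index $\epsilon$ when it is $0$.

\begin{theorem}\label{abs}
Suppose that there are $C\in\K$ and a variable $a$, contracting on average, such
that the following hold for all $\omega\in\Omega'$ and $\epsilon\in E$:
\begin{itemize}
\item[\rm(H1)] there are $h_{\omega,\epsilon}\in\B_{ss}$ with
$\L_{\omega,\epsilon}h_{\omega,\epsilon}=h_{\sigma\omega,\epsilon}$,
$\psi(h_{\omega,\epsilon})=1$ and $\|h_{\omega,\epsilon}\|_{ss}\le C(\omega)$;
\item[\rm(H2)] for $f\in V$, $n\ge0$ and $i\in\{w,s\}$,
\[
\|\L^n_\omega f\|_i\le C(\omega)C(\sigma^n\omega)\,a_n(\omega)\|f\|_i;
\]
\item[\rm(H3)] for $f\in\B_{ss}$,
\[
\|(\L_{\omega,\epsilon}-\L_\omega)f\|_w\le C(\omega)|\epsilon|\|f\|_s,\qquad
\|(\L_{\omega,\epsilon}-\L_\omega)f\|_s\le C(\omega)|\epsilon|\|f\|_{ss};
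\]
\item[\rm(H4)] there is $\hat\L_\omega\colon\B_{ss}\to\B_w$, independent of
$\epsilon$, such that for $f\in\B_{ss}$,
\[
\|(\L_{\omega,\epsilon}-\L_\omega-\epsilon\hat\L_\omega)f\|_w
\le C(\omega)\epsilon^2\|f\|_{ss}.
\]
\end{itemize}
Then there is $D\in\K$ such that for $\PP$-a.e.\ $\omega$ the series
\begin{equation}\label{hath}
\hat h_\omega:=\sum_{n\ge0}\L^n_{\sigma^{-n}\omega}\hat\L_{\sigma^{-n-1}\omega}
h_{\sigma^{-n-1}\omega}
\end{equation}
converges absolutely in $\B_w$, and
$\|h_{\omega,\epsilon}-h_\omega-\epsilon\hat h_\omega\|_w\le D(\omega)\epsilon^2$
for all $\epsilon\in E$.
\end{theorem}

\begin{remark}
With $E=\{0\}\cup\{\epsilon_k\}$, a constant $a$ and $C\ge1$, this gives
\cite[Theorem 11]{DGS}. The measurability assumptions made there ensure that each
term of \eqref{hath}, and hence $\hat h_\omega$, is measurable in $\omega$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{abs}]
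For a family $g=(g_\omega)$ put
$(Gg)_\omega=\sum_{n\ge0}\L^n_{\sigma^{-n}\omega}g_{\sigma^{-n-1}\omega}$.
Suppose that $g_\omega\in V$ and $\|g_\omega\|_i\le t\,b(\omega)$, where $b\in\K$ and
$t$ is a constant. By (H2) and Lemma~\ref{sum}, the series converges absolutely in
$\B_i$ and
\begin{equation}\label{G}
\|(Gg)_\omega\|_i\le t\,b^*(\omega),\qquad\text{where }
b^*:=C\cdot S[a,\,b\cdot(C\circ\sigma)]\in\K.
\end{equation}
For $i=w$ the same is true when $g_\omega$ lies in the closure $\overline V$ of $V$
in $\B_w$, because (H2) extends to $\overline V$ by continuity. Letting
$\epsilon\to0$ in (H4) shows that $\hat\L_\omega$ takes values in $\overline V$.

Fix $\epsilon\in E\setminus\{0\}$. The vectors
$v_\omega=h_{\omega,\epsilon}-h_\omega$ and
$g_\omega=(\L_{\omega,\epsilon}-\L_\omega)h_{\omega,\epsilon}$ lie in $V$ and satisfy
$v_{\sigma\omega}=\L_\omega v_\omega+g_\omega$. Iterating,
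\[
v_\omega=\L^N_{\sigma^{-N}\omega}v_{\sigma^{-N}\omega}
+\sum_{n<N}\L^n_{\sigma^{-n}\omega}g_{\sigma^{-n-1}\omega}.
\]
The first term on the right tends to $0$ in $\B_s$: it is the $N$th term of the
series $G(v\circ\sigma)$, which converges because $\|v\|_s\le2C$. Thus $v=Gg$. Since
$\|g\|_s\le C^2|\epsilon|$ by (H1) and (H3), the bound \eqref{G} gives
$\|v\|_s\le D_1|\epsilon|$ with $D_1=(C^2)^*$. Consequently, by (H3) and (H4),
\[
g_\omega-\epsilon\hat\L_\omega h_\omega
=(\L_{\omega,\epsilon}-\L_\omega)v_\omega
+(\L_{\omega,\epsilon}-\L_\omega-\epsilon\hat\L_\omega)h_\omega
\]
is an element of $\overline V$ whose $\B_w$ norm is at most
$(CD_1+C^2)(\omega)\,\epsilon^2$. Applying \eqref{G} again, we see that
$\hat h=G(\hat\L h)$ converges absolutely, and that
$v-\epsilon\hat h=G(g-\epsilon\hat\L h)$ has norm at most $D\epsilon^2$ with
$D=(CD_1+C^2)^*$. None of the three majorants $b$ that we used depends on
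$\epsilon$, so neither does the exceptional null set.
\end{proof}

\section{Smooth expanding on average cocycles on the circle}\label{sec:circle}
Let $m$ be Lebesgue measure on $\Sone=\R/\Z$. We write $m(f)=\int f\,dm$ and
$\|f\|_{C^k}=\max_{0\le j\le k}\sup|f^{(j)}|$. Primes denote derivatives in $x$, and
dots denote derivatives in $\epsilon$.

\begin{definition}\label{def}
Let $r\ge4$ be an integer and let $I\ni0$ be a nondegenerate interval. A measurable
map $\mathbf T\colon\Omega\to C^r(I\times\Sone,\Sone)$ is a \emph{parameterized
smooth expanding on average cocycle} if there are log-integrable variables
$K,\lambda\colon\Omega\to(0,\infty)$ with $\int\log\lambda\,d\PP>0$ such that, for
each $\epsilon\in I$ and $\PP$-a.e.\ $\omega$, the map
$T_{\omega,\epsilon}=\mathbf T(\omega)(\epsilon,\cdot)$ satisfies
\begin{equation}\label{hyp}
|T'_{\omega,\epsilon}|\ge\lambda(\omega),\qquad
|\partial_\epsilon^i\partial_x^jT_{\omega,\epsilon}|\le K(\omega)
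\quad(0\le i\le2,\ 1\le i+j\le r).
\end{equation}
\end{definition}

Every cocycle in the sense of \cite[Definition 14]{DGS} is of this kind. (There the
log-integrability of $\lambda$ follows from $\lambda\le K$ and
$\int\log\lambda\,d\PP>0$.) The left-hand sides in \eqref{hyp} are continuous in
$\epsilon$. By imposing \eqref{hyp} for rational $\epsilon$, we therefore obtain one
invariant set of full measure on which it holds for all $\epsilon\in I$. From now on
$\omega$ ranges over this set, from which finitely many further null sets,
independent of $\epsilon$, will be removed.

The transfer operator $\L=\L_{\omega,\epsilon}$ of $T=T_{\omega,\epsilon}$ is defined
by
\begin{equation}\label{dual}
\L f(x)=\sum_{T(y)=x}\frac{f(y)}{|T'(y)|},\qquad\text{so that}\qquad
m(\varphi\,\L f)=m(f\cdot\varphi\circ T)
\end{equation}
for bounded $\varphi$. It is positive, preserves integrals, and does not increase the
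$L^1$ norm. By the implicit function theorem, the preimages $y$ are locally $C^r$
functions of $(\epsilon,x)$. Hence $\L_{\omega,\epsilon}f(x)$ is a $C^k$ function of
$(\epsilon,x)$ when $f\in C^k$ and $k\le r-1$. Likewise, $\L f\in C^{r-1}$ depends
continuously on $(T,f)\in C^r\times C^{r-1}$. Differentiating along the inverse
branches gives
\begin{equation}\label{der}
(\L f)'=\L\big((f/T')'\big).
\end{equation}
Finally, we set
\begin{equation}\label{hatL}
\hat\L_\omega f:=-\big(\L_\omega(\dot T_{\omega,0}f)\big)'.
\end{equation}

\begin{theorem}\label{main}
Let $\mathbf T$ be a parameterized smooth expanding on average cocycle. There are
probability densities $h_{\omega,\epsilon}\in C^{r-1}$, measurable in $\omega$, with
the following properties.
\begin{itemize}
\item[\rm(i)] For each $\epsilon\in I$ we have
$\L_{\omega,\epsilon}h_{\omega,\epsilon}=h_{\sigma\omega,\epsilon}$ almost surely.
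Up to null sets, no other measurable family of probability densities in $L^1$
satisfies this equation.
\item[\rm(ii)] There is $D\in\K$ such that for $\PP$-a.e.\ $\omega$ the series
\eqref{hath} converges absolutely in $C^{r-3}$, and
\[
\Big\|\frac{h_{\omega,\epsilon}-h_\omega}{\epsilon}-\hat h_\omega\Big\|_{C^{r-3}}
\le D(\omega)|\epsilon|\qquad\text{for all }\epsilon\in I\setminus\{0\}.
\]
Moreover, $\omega\mapsto\hat h_\omega$ is measurable.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 20]{DGS}. Indeed,
$\|\cdot\|_{W^{1,1}}\le2\|\cdot\|_{C^{r-3}}$, and by (i) the densities used there
agree almost surely with ours along any sequence $(\epsilon_k)$. The derivative
operator is written there as $f\mapsto\L(Jf-f'\dot T/T')$, with
$J=(\dot g-g'\dot T/T')/g$ and $g=1/|T'|$. Since $\dot g/g=-\dot T'/T'$ and
$g'/g=-T''/T'$, we have $J=-(\dot T/T')'$. The operator thus equals
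$-\L((f\dot T/T')')$, which is \eqref{hatL} by \eqref{der}.
\end{remark}

The proof of Theorem~\ref{main} is completed in \S\ref{sec:end}.

\subsection{Cones}
For $1\le k\le r-1$ and $\rho\ge1$, let
\[
\Cone^k(\rho):=\{f\in C^k(\Sone):\ |f^{(j)}|\le\rho^jf\ \text{ for }0\le j\le k\}.
\]
The condition for $j=0$ says that $f\ge0$.

\begin{lemma}\label{cone}
There is $B\in\K$ with $B\ge1$ such that, for all $k$ and $\rho$ as above and all
$f\in\Cone^k(\rho)$:
\begin{itemize}
\item[\rm(a)] $\|f\|_{C^k}\le2\rho^{r}m(f)$;
\item[\rm(b)] $f-\dfrac{e^{-\rho}}{\rho+1}\,m(f)\in\Cone^k(\rho+1)$;
\item[\rm(c)] $\L_{\omega,\epsilon}f\in
\Cone^k\big(\rho/\lambda(\omega)+B(\omega)\big)$ for every $\epsilon\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x_0$ with $f(x_0)=m(f)$. Then $f\le m(f)+m(|f'|)\le2\rho\,m(f)$, and (a)
follows because $|f^{(j)}|\le\rho^{r-1}f$.

Since $f'\ge-\rho f$, the function $e^{\rho x}f(x)$ is nondecreasing on
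$[x_0,x_0+1]$, so $f\ge e^{-\rho}m(f)$. The function $\tilde f$ in (b) therefore
satisfies $\tilde f\ge\frac{\rho}{\rho+1}f\ge0$. For $1\le j\le k$ we obtain
$|\tilde f^{(j)}|\le\rho^jf\le(\rho+1)^j\tilde f$, which proves (b).

By \eqref{der} and induction on $j$,
\[
(\L f)^{(j)}=\L\Big(\sum_{i=0}^jc_{ij}f^{(i)}\Big),
\]
where $c_{jj}=(T')^{-j}$ and each $c_{ij}$ is a universal polynomial in
$1/T',T'',\dots,T^{(j+1)}$. By \eqref{hyp}, there is a polynomial $B\ge1$ in $K$,
$\lambda$ and $1/\lambda$, with positive coefficients, such that
$\lambda^i|c_{ij}|\le B$ for $0\le i<j\le r-1$. Then $B\in\K$, and
$|c_{ij}|\le\lambda^{-i}B^{j-i}$ for all $i\le j$. As $\L$ is positive,
\[
|(\L f)^{(j)}|\le\sum_{i=0}^j(\rho/\lambda)^iB^{j-i}\,\L f
\le(\rho/\lambda+B)^j\,\L f.\qedhere
\]
\end{proof}

\subsection{Loss of memory and equivariant densities}
The variable $1/\lambda$ is contracting on average. By Lemma~\ref{sum},
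$R:=S[1/\lambda,B+1]$ is tempered and
\[
R\circ\sigma=R/\lambda+B+1.
\]
In particular $R\ge2$. Define
\[
\xi(\omega):=\frac{e^{1-R(\sigma\omega)}}{R(\sigma\omega)},\qquad a:=1-\xi,\qquad
P_{\omega,\epsilon}f:=\L_{\omega,\epsilon}f-\xi(\omega)\,m(f).
\]
Since $1/2<a<1$, the variable $a$ is contracting on average; no quantitative lower
bound on $\xi$ is needed. Apply Lemma~\ref{cone}(c) with $\rho=R(\omega)$, and then
Lemma~\ref{cone}(b) with $\rho=R(\sigma\omega)-1$. This gives the two properties on
which the proof rests:
\begin{equation}\label{key}
P_{\omega,\epsilon}\,\Cone^k(R(\omega))\subset\Cone^k(R(\sigma\omega)),\qquad
m(P_{\omega,\epsilon}f)=a(\omega)\,m(f).
\end{equation}
We write
$P^n_{\omega,\epsilon}=P_{\sigma^{n-1}\omega,\epsilon}\cdots P_{\omega,\epsilon}$.

\begin{proposition}\label{decay}
For $1\le k\le r-1$, $f\in C^k$, $\epsilon\in I$ and $n\ge0$,
\begin{equation}\label{Pn}
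\|P^n_{\omega,\epsilon}f\|_{C^k}\le10\,R(\sigma^n\omega)^r\,a_n(\omega)\|f\|_{C^k}.
\end{equation}
If $m(f)=0$, the same bound holds for $\L^n_{\omega,\epsilon}f$. Moreover, the norm
of $\L_{\omega,\epsilon}$ on $C^k$ is at most $M(\omega):=11R(\sigma\omega)^r$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_{C^k}=1$. Then $f=(f+2)-2$ is the difference of two
elements of $\Cone^k(1)\subset\Cone^k(R(\omega))$ whose integrals add up to at most
$5$. By \eqref{key}, their images under $P^n_{\omega,\epsilon}$ lie in
$\Cone^k(R(\sigma^n\omega))$ and have integrals adding up to at most $5a_n(\omega)$.
Now \eqref{Pn} follows from Lemma~\ref{cone}(a). If $m(f)=0$, then
$P^n_{\omega,\epsilon}f=\L^n_{\omega,\epsilon}f$. The last claim is the case $n=1$ of
\eqref{Pn}, together with $|\xi(\omega)m(f)|\le1$.
\end{proof}

\begin{proposition}\label{dens}
The series
\[
h_{\omega,\epsilon}:=\sum_{n\ge0}\xi(\sigma^{-n-1}\omega)\,
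P^n_{\sigma^{-n}\omega,\epsilon}1
\]
converges in $C^{r-1}$ to a probability density with
$\|h_{\omega,\epsilon}\|_{C^{r-1}}\le2R(\omega)^r$. This family is measurable in
$\omega$ and satisfies Theorem~\ref{main}{\rm(i)}.
\end{proposition}

\begin{proof}
Put $p_n=a_n(\sigma^{-n}\omega)$, so that $p_0=1$ and $p_n\to0$ by Birkhoff's
theorem. By \eqref{key}, the $n$th term lies in $\Cone^{r-1}(R(\omega))$ and has
integral $\xi(\sigma^{-n-1}\omega)p_n=p_n-p_{n+1}$. These integrals add up to $1$, so
Lemma~\ref{cone}(a) gives the convergence and the bound. Each term is measurable in
$\omega$, because $\L f$ is continuous in $(T,f)$ and the spaces involved are
separable. Splitting off the term $n=0$, we get
\[
h_{\sigma\omega,\epsilon}=\xi(\omega)+P_{\omega,\epsilon}h_{\omega,\epsilon}
=\L_{\omega,\epsilon}h_{\omega,\epsilon}.
\]

For uniqueness, note that $R(\sigma^n\omega)^ra_n(\omega)\to0$ almost surely. By
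Proposition~\ref{decay}, $\|\L^n_{\omega,\epsilon}u\|_{L^1}\to0$ for every
$u\in C^1$ with $m(u)=0$. This extends by density to every $u\in L^1$ with $m(u)=0$,
since the operators have norm $1$ on $L^1$. If $u_\omega$ is the difference of two
measurable equivariant families of probability densities, the invariance of $\PP$ and
dominated convergence now give
\[
\int\|u_\omega\|_{L^1}\,d\PP=\int\|u_{\sigma^n\omega}\|_{L^1}\,d\PP
=\int\|\L^n_{\omega,\epsilon}u_\omega\|_{L^1}\,d\PP\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Dependence on the parameter}
\begin{lemma}\label{taylor}
Let $Q:=4^rM(K+K^2)\in\K$. For $2\le k\le r-1$, $f\in C^k$ and $\epsilon\in I$,
\begin{align*}
\|(\L_{\omega,\epsilon}-\L_\omega)f\|_{C^{k-1}}
&\le Q(\omega)|\epsilon|\|f\|_{C^k},\\
\|(\L_{\omega,\epsilon}-\L_\omega-\epsilon\hat\L_\omega)f\|_{C^{k-2}}
&\le Q(\omega)\epsilon^2\|f\|_{C^k}.
\end{align*}
\end{lemma}

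\begin{proof}
We omit the indices $\omega,\epsilon$. For smooth $\varphi$, differentiating the
duality relation \eqref{dual} in $\epsilon$ gives
\[
m(\varphi\,\partial_\epsilon\L f)=m\big(f\dot T\,\varphi'\circ T\big),\qquad
m(\varphi\,\partial_\epsilon^2\L f)
=m\big(f\dot T^2\,\varphi''\circ T+f\ddot T\,\varphi'\circ T\big).
\]
Using \eqref{dual} again and integrating by parts, we obtain
\[
\partial_\epsilon\L f=-\big(\L(\dot Tf)\big)',\qquad
\partial_\epsilon^2\L f=\big(\L(\dot T^2f)\big)''-\big(\L(\ddot Tf)\big)'.
\]
By \eqref{hyp}, $\|\dot T\|_{C^k}\le K$ and $\|\ddot T\|_{C^{k-1}}\le K$. We also
have $\|fg\|_{C^k}\le2^k\|f\|_{C^k}\|g\|_{C^k}$, and $\L$ has norm at most $M$ on
$C^k$ and on $C^{k-1}$. Hence $\|\partial_\epsilon\L f\|_{C^{k-1}}$ and
$\|\partial_\epsilon^2\L f\|_{C^{k-2}}$ are at most $Q\|f\|_{C^k}$. Since $\L f$ is
$C^k$ in $(\epsilon,x)$, both claims follow from Taylor's formula applied to
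$\epsilon\mapsto(\L_{\omega,\epsilon}f)^{(j)}(x)$, with $j\le k-1$ and $j\le k-2$
respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}
Part (i) was proved in Proposition~\ref{dens}. For (ii) we use Theorem~\ref{abs} with
\[
\B_w=C^{r-3},\qquad\B_s=C^{r-2},\qquad\B_{ss}=C^{r-1},
\]
and with $\psi=m$, $E=I$, $a=1-\xi$ and $C=\max\{10R^r,Q\}$. Since $r\ge4$, its
hypotheses are supplied as follows:
\begin{itemize}
\item (H1) by Proposition~\ref{dens};
\item (H2) by Proposition~\ref{decay}, with $k=r-3$ and $k=r-2$;
\item (H3) and (H4) by Lemma~\ref{taylor}, with $k=r-2$ and $k=r-1$.
\end{itemize}
This yields the convergence of \eqref{hath} and the estimate. Finally,
$\hat h_\omega$ is measurable because it is the almost sure limit of the measurable
difference quotients along a sequence $\epsilon_k\to0$.\qed

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{B} V. Baladi, \emph{Linear response, or else}, Proceedings of the ICM
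(Seoul, 2014); arXiv:1408.2937.

\bibitem{BT} V. Baladi and M. Todd, \emph{Linear response for intermittent maps},
Comm. Math. Phys. \textbf{347} (2016), 857--874.

\bibitem{Bu} J. Buzzi, \emph{Exponential decay of correlations for random
Lasota--Yorke maps}, Comm. Math. Phys. \textbf{208} (1999), 25--54.

\bibitem{CN} H. Crimmins and Y. Nakano, \emph{A spectral approach to quenched linear
and higher-order response for partially hyperbolic dynamics}, arXiv:2105.11188.

\bibitem{DGS} D. Dragi\v cevi\'c, P. Giulietti and J. Sedro, \emph{Quenched linear
response for smooth expanding on average cocycles}, Comm. Math. Phys. \textbf{399}
(2023), 423--452; arXiv:2112.14984. Statement numbers refer to the preprint.

\bibitem{DGTS} D. Dragi\v cevi\'c, C. Gonz\'alez-Tokman and J. Sedro, \emph{Linear
response for random and sequential intermittent maps}, J. London Math. Soc.
\textbf{111} (2025), e70150.

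\bibitem{DH1} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Effective quenched linear
response for random dynamical systems}, arXiv:2403.04907.

\bibitem{DH2} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Quenched and annealed linear
response for some partially hyperbolic skew products}, arXiv:2604.20402.

\bibitem{DS1} D. Dragi\v cevi\'c and J. Sedro, \emph{Statistical stability and linear
response for random hyperbolic dynamics}, arXiv:2007.06088.

\bibitem{DS2} D. Dragi\v cevi\'c and J. Sedro, \emph{Quenched limit theorems for
expanding on average cocycles}, arXiv:2105.00548.

\bibitem{GL} S. Galatolo and V. Lucarini, \emph{A mathematical framework for linear
response theory for nonautonomous systems}, arXiv:2603.19509.

\bibitem{GS} S. Galatolo and J. Sedro, \emph{Quadratic response of random and
deterministic dynamical systems}, Chaos \textbf{30} (2020), 023113.

\bibitem{GTQ} C. Gonz\'alez-Tokman and A. Quas, \emph{A semi-invertible operator
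Oseledets theorem}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1230--1272.

\bibitem{KK} K. Khanin and Y. Kifer, \emph{Thermodynamic formalism for random
transformations and statistical mechanics}, Amer. Math. Soc. Transl. Ser. 2
\textbf{171} (1996), 107--140.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Explicit coupling
argument for nonuniformly hyperbolic transformations}, arXiv:1602.03795.

\bibitem{N} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov
chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem{SR} J. Sedro and H. H. Rugh, \emph{Regularity of characteristic exponents
and linear response for transfer operator cocycles}, arXiv:2004.10103.

\bibitem{SS} M. Stenlund and H. Sulku, \emph{A coupling approach to random circle
maps expanding on the average}, arXiv:1306.2942.

\bibitem{Y} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math.
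\textbf{110} (1999), 153--188.

\bibitem{Z} R. Zweim\"uller, \emph{Kuzmin, coupling, cones, and exponential mixing},
Forum Math. \textbf{16} (2004), 447--457.

\end{thebibliography}
\end{footnotesize}

\end{document}
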